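\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\T{\mathbb T}
\def\F{\mathcal F}
\def\NN{\mathcal N}
\def\ov{\overline}
\def\wt{\widetilde}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Deterministic local theory for the fractional NLS with Gibbs data]{Gibbs measure dynamics for the fractional NLS through a deterministic local theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sun and Tzvetkov on strong solutions of the cubic fractional nonlinear Schr\"odinger equation on the circle, with dispersion $|D_x|^\alpha$, $\alpha>\frac65$, and Gibbs distributed data. We show that for every $\alpha>1$ the equation is locally well-posed, deterministically, in Fourier--Lebesgue spaces of full Gibbs measure. This follows from H\"older's inequality and one weighted counting lemma. The convergence of smooth solutions, the flow property, the invariance of the measure and the smoothing of the nonlinear part are then obtained for all $\alpha>1$. No multilinear probabilistic estimate and no resolution ansatz is needed.
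\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Bourgain \cite{B} showed how an invariant Gibbs measure turns local solutions of a Hamiltonian PDE into a global flow. His argument is at its simplest when the local Cauchy problem can be solved in a Banach space of full measure. For the weakly dispersive fractional NLS, the Sobolev spaces of full measure are too rough for the known local theory, and the existing constructions exploit the randomness of the data inside the nonlinear estimates. The aim of this article is to show that this can be avoided by changing the Banach space.

\subsection{The equation and its Gibbs measure}
Let $\T=\R/2\pi\Z$ and write $u=\sum_n u_ne^{inx}$. We study
\begin{equation}\label{NLS}
i\partial_tu+|D_x|^\alpha u+|u|^2u=0,\qquad (t,x)\in\R\times\T,
\end{equation}
where $|D_x|^\alpha$ has symbol $\omega(n)=|n|^\alpha$. Throughout, $1<\alpha\le2$ (see Remark~\ref{large} for $\alpha>2$). We set $S(t)=e^{it|D_x|^\alpha}$ and
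$$
M(u)=\sum_n|u_n|^2=\frac1{2\pi}\|u\|_{L^2}^2,\qquad V(u)=\frac1{4\pi}\int_\T|u|^4dx .
$$
The Hamiltonian of \eqref{NLS} is $\sum_n\omega(n)|u_n|^2+V(u)$. Let $\mu$ be the law of
$$
\sum_{n\in\Z}\frac{g_n}{(1+|n|^\alpha)^{1/2}}\,e^{inx},
$$
where the $g_n$ are independent complex Gaussians with density $\pi^{-1}e^{-|z|^2}$. The Gibbs measure\footnote{The factor in $V$ makes the quadratic and quartic terms refer to the same normalized measure on $\T$. Any other temperature is treated identically.} is $d\rho=e^{-V}d\mu$. It has the same null sets as $\mu$.

Let $\Pi_N$ be the projection on the frequencies $|n|\le N$, and $\Pi_\infty=\mathrm{Id}$. For $N\in\N\cup\{\infty\}$ we also consider
\begin{equation}\label{NLSN}
i\partial_tu+|D_x|^\alpha u+\Pi_N(|u|^2u)=0,\qquad u(0)=\Pi_N\phi .
\end{equation}
For finite $N$ this is a Hamiltonian ODE. Its solution is global and is denoted by $\Phi_N(t)\phi$. We recall that for data in $C^\infty(\T)$, equation \eqref{NLS} has a unique solution in $C(\R;C^\infty(\T))$ (see \cite{Thir}; for $\alpha>1$ this is classical, as the energy controls the $L^\infty$ norm).

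\subsection{Strong solutions}
The following statement contains the main result of Sun and Tzvetkov \cite[Theorems 5 and 6]{ST1}, where $\alpha>\frac65$ is assumed throughout. The usual Bourgain spaces $X_T^{r,\beta}$ are recalled in Section~\ref{prelim}.

\begin{theorem}\label{main}
Assume that $1<\alpha\le2$. There are a Borel set $\Sigma\subset L^2(\T)$ of full $\rho$ measure and Borel maps $\Phi(t):\Sigma\to\Sigma$ with the following properties. For $\phi\in\Sigma$ and $\sigma<\frac{\alpha-1}2$, the function $u(t)=\Phi(t)\phi$ belongs to $C(\R;H^\sigma)\cap L^4_{\rm loc}(\R;L^\infty)$ and is a distributional solution of \eqref{NLS} with $u(0)=\phi$. Moreover:
\begin{enumerate}
\item[(i)] The smooth solutions of \eqref{NLS} with data $\Pi_N\phi$ converge to $u$ in $C([-T,T];H^\sigma)$ for every $T>0$. So do the functions $\Phi_N(t)\phi$.
\item[(ii)] $\Phi(t)\Sigma=\Sigma$, $\Phi(t_1)\circ\Phi(t_2)=\Phi(t_1+t_2)$, and $\rho(\Phi(t)A)=\rho(A)$ for every measurable $A\subset\Sigma$.
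\item[(iii)] $\|u(t)\|_{H^\sigma}\le\Lambda_\sigma(\phi)\sqrt{\log(2+|t|)}$ for all $t\in\R$, with $\Lambda_\sigma(\phi)<\infty$.
\item[(iv)] For every $r<\alpha-1$ there is $\beta>\frac12$ such that, for all $T>0$,
\begin{equation}\label{class}
e^{-\frac{it}\pi\|\phi\|_{L^2}^2}\,u(t)-S(t)\phi\in X_T^{r,\beta}\subset C([-T,T];H^r).
\end{equation}
\item[(v)] If $\alpha>\frac65$, $r\in(\frac12-\frac\alpha4,\alpha-1)$ and $\beta>\frac12$, then any solution of \eqref{NLS} on $[-T,T]$ with data $\phi$ which satisfies \eqref{class} coincides with $u$.
\end{enumerate}
\end{theorem}

The condition $\alpha>\frac65$ in (v) only says that the interval for $r$ is not empty. Poincar\'e's theorem, applied to $\Phi(t)$, gives the following consequence.

\begin{corollary}
Let $t\in\R$ and $\sigma<\frac{\alpha-1}2$. For $\mu$-almost every $\phi$ one has $\liminf_{k\to\infty}\|\Phi(kt)\phi-\phi\|_{H^\sigma}=0$.
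\end{corollary}

We deduce Theorem~\ref{main} from a result in which no probability appears. Set $\jb n=1+|n|$ and $\|\phi\|_{\F L^{s,p}}=\|\jb n^s\phi_n\|_{\ell^p}$.

\begin{theorem}\label{LWP}
Assume that $1<\alpha\le 2$, $2<p<\infty$ and $s>\frac12$. Then \eqref{NLS} is locally well-posed in $\F L^{s,p}$. Data of norm at most $R\ge1$ have a solution on $[-\tau,\tau]$, $\tau=cR^{-4p}$, which depends continuously on the data in $C([-\tau,\tau];\F L^{s,p})$ and is unique in the space $X_p^{s,1-\frac1{2p}}([-\tau,\tau])$ defined below.
\end{theorem}

The measure $\mu$ is carried by $\F L^{s,p}$ when $s+\frac1p<\frac\alpha2$. For large $p$ this is compatible with $s>\frac12$ exactly when $\alpha>1$. The threshold $\frac12$ has a simple origin. Once the trivial resonances are removed, a given mode of size $N$ is fed by $O(N\log N)$ triples of comparable frequencies per unit of time frequency. Each has amplitude $N^{-3s}$, and $N^{1-3s}\log N\ll N^{-s}$. Lemma~\ref{counting} extends this count to frequencies of arbitrary sizes.

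\subsection{Earlier work}
Equation \eqref{NLS} is locally well-posed in $H^r$ for $r\ge\frac12-\frac\alpha4$ \cite{DET,Cho}, which covers Gibbs data when $\alpha>\frac43$ \cite{Dem}. The proof for $\alpha>\frac65$ in \cite{ST1} writes the solution as a random linear wave plus a smoother remainder. It requires a family of mixed trilinear estimates, Wiener chaos bounds, and a globalization in a sum space that keeps track of a cubic functional of the data. Using the random averaging operators of Deng, Nahmod and Yue \cite{DNY}, Sun and Tzvetkov \cite{ST2} then reached $\alpha>\frac{31-\sqrt{233}}{14}$. Liang and Wang \cite{LW} added random tensor estimates and obtained, as a limit of truncated equations, a measure preserving flow for all $\alpha>1$. The full range for the flow is thus due to \cite{LW}. For a recent result on $\T^2$ by these methods, see \cite{WYZZ}.

Here all these tools are replaced by a contraction in one Banach space. To our knowledge, Theorem~\ref{LWP} and Lemma~\ref{counting} are new. The framework around them is not. The spaces $X_p^{s,b}$, and the reduction of a trilinear estimate to a counting problem by H\"older's inequality, are taken from Gr\"unrock and Herr \cite{GH}. Fourier--Lebesgue spaces were used to build invariant measures for the derivative NLS in \cite{NORS} and for gKdV in \cite{CK}, and they serve as auxiliary norms in \cite{ST1,ST2}. Counting lattice points along a line by convexity is standard for this equation \cite{Cho,ST1,LW}. The globalization is that of \cite{B}. All the estimates we need are proved below, apart from textbook inequalities.

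\smallskip
Section~\ref{prelim} gathers elementary inequalities. Section~\ref{local} derives Theorem~\ref{LWP} from a trilinear estimate, which is proved in Section~\ref{tri}. Parts (i)--(iii) of Theorem~\ref{main} are proved in Section~\ref{global}, and parts (iv) and (v) in Section~\ref{smooth}.

\section{Preliminaries}\label{prelim}

\subsection{Calculus inequalities}
If $a>1$ and $0\le c\le a$, then
\begin{equation}\label{conv}
\int_\R\jb{x-y}^{-a}\jb y^{-c}\,dy\lesssim\jb x^{-c}.
\end{equation}
Indeed, the integrand is $\lesssim\jb x^{-c}\jb{x-y}^{-a}$ for $|y|\ge|x|/2$, and $\lesssim\jb x^{-c}\jb y^{-a}$ otherwise. If $a,c<1<a+c$, then separating $|k|\le2\jb n$ from $|k|>2\jb n$ gives
\begin{equation}\label{sum}
\sum_{k\in\Z}\jb k^{-a}\jb{n+k}^{-c}\lesssim\jb n^{1-a-c}.
\end{equation}

Since $\omega''(\xi)=\alpha(\alpha-1)|\xi|^{\alpha-2}$, we have
\begin{equation}\label{convex}
\omega(l+1)-2\omega(l)+\omega(l-1)\gtrsim\jb l^{\alpha-2}\ge\jb l^{-1},\qquad l\in\Z .
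\end{equation}
Set $D\omega(l)=\omega(l+1)-\omega(l)$. Summing \eqref{convex}, we get for $l>l'$
\begin{equation}\label{slope}
D\omega(l)-D\omega(l')\gtrsim(l-l')\max(\jb l,\jb{l'})^{\alpha-2}\ge\frac{l-l'}{\max(\jb l,\jb{l'})}.
\end{equation}
For $n_1-n_2+n_3=n$, define the resonance function
$$
\Omega=\omega(n_1)-\omega(n_2)+\omega(n_3)-\omega(n).
$$
With $j=n_1-n$ and $k=n_3-n$, it is, up to sign, a sum of $|k|$ terms $D\omega(l+j)-D\omega(l)$ with $l$ between $n$ and $n+k$. Hence we recover the known bound (cf.\ \cite{DET,FT})
\begin{equation}\label{res}
|\Omega|\gtrsim|j||k|\,(\jb n+|j|+|k|)^{\alpha-2}.
\end{equation}

\subsection{Function spaces and the linear estimate}
Set
$$
\wt u(\lambda,n)=\int_\R e^{-it(\lambda+\omega(n))}u_n(t)\,dt,\qquad
\|u\|_{X_p^{s,b}}=\big\|\jb n^s\jb\lambda^b\,\wt u\big\|_{L^p(\R\times\Z)} .
$$
For a compact interval $I$, the norm of $X_p^{s,b}(I)$ is the infimum of the norms of the extensions. We write $X^{r,\beta}=X_2^{r,\beta}$ and $X_T^{r,\beta}=X^{r,\beta}([-T,T])$. For $p<\infty$, finite sums of terms $f(t)e^{inx}$ with $f\in\mathcal S(\R)$ are dense. Time translations are isometries, and multiplication by $e^{i\kappa t}$ or by $\chi(t)\in C_c^\infty(\R)$ is bounded. If $bp'>1$, H\"older's inequality shows that $X_p^{s,b}$ embeds in the bounded continuous functions from $\R$ to $\F L^{s,p}$.

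The next lemma is standard (cf.\ \cite{GTV,GH}).

\begin{lemma}\label{linear}
Let $2\le p<\infty$, $c\ge0$ and $\frac1{p'}<b\le1-c$. The solution of $\partial_tu=i|D_x|^\alpha u+F$, $u(0)=\phi$, satisfies
$$
\|u\|_{X_p^{s,b}([-T,T])}\le C\big(\|\phi\|_{\F L^{s,p}}+T^{1-b-c}\|F\|_{X_p^{s,-c}}\big),
$$
where $C$ is independent of $T$ for $T\le1$.
\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$. The free wave is handled by multiplying it by $\eta(t/\max(1,T))$. For the Duhamel term we conjugate by $S(t)$ and treat each mode separately. By density, it suffices to estimate $a(t)=\eta(t/T)\int_0^tf$ for a scalar $f\in\mathcal S(\R)$. When $T=1$,
$$
\widehat a(\xi)=\frac1{2\pi}\int\frac{\widehat\eta(\xi-\lambda)-\widehat\eta(\xi)}{i\lambda}\,\widehat f(\lambda)\,d\lambda,
$$
and the kernel is $O\big(\jb\lambda^{-1}(\jb{\xi-\lambda}^{-3}+\jb\xi^{-3})\big)$. Thus, with $h=\jb\lambda^{b-1}|\widehat f|$,
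$$
\jb\xi^b|\widehat a(\xi)|\lesssim(\jb\cdot^{-2}*h)(\xi)+\jb\xi^{-2}\int\jb\lambda^{-b}h(\lambda)\,d\lambda .
$$
By the inequalities of Young and H\"older, the right side is $O(\|h\|_{L^p})$ in $L^p$. Rescaling time gives, for all $T>0$,
$$
\big\|(T^{-1}+|\xi|)^b\,\widehat a\big\|_{L^p}\lesssim\big\|(T^{-1}+|\lambda|)^{b-1}\widehat f\big\|_{L^p}.
$$
For $T\le1$ the weight on the left is at least $\jb\xi^b$, and the weight on the right is at most $T^{1-b-c}\jb\lambda^{-c}$. For $T>1$ the same holds up to constants depending on $T$.
\end{proof}

\subsection{Probabilistic estimates}
We only need linear ones.

\begin{lemma}\label{gauss}
Let $2\le p<\infty$ and $s=\frac\alpha2-\frac2p$. Then $\mu(\|\phi\|_{\F L^{s,p}}>R)\le Ce^{-cR^2}$. Moreover, $\int\|\phi\|_{L^\infty}^4d\mu<\infty$.
\end{lemma}

\begin{proof}
For $q\ge p$, Minkowski's inequality bounds the $L^q(\mu)$ norm of $\|\phi\|_{\F L^{s,p}}$ by $C\sqrt q\,\|\jb n^{-2/p}\|_{\ell^p}$. Apply Markov's inequality with $q$ a small multiple of $R^2$. Next, take $q\ge4$ and $\frac1q<\sigma<\frac{\alpha-1}2$. The variable $(1-\partial_x^2)^{\sigma/2}\phi(x)$ is Gaussian, with finite variance independent of $x$. So $\int\|\phi\|_{W^{\sigma,q}}^qd\mu<\infty$, and $W^{\sigma,q}\subset L^\infty$.
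\end{proof}

\section{Local well-posedness}\label{local}

In this section and the next, we fix $2<p<\infty$ and $s>\frac12$, and we write
$$
b=1-\frac1{2p},\qquad \F=\F L^{s,p},\qquad X=X_p^{s,b}.
$$
Note that $bp'>1$, that $\F\subset L^2(\T)$, and that $X\subset L^2(\R\times\T)$ by H\"older's inequality. With $(f,g)=\sum_nf_n\ov{g_n}$, define
$$
\NN(v_1,v_2,v_3)=v_1\ov{v_2}v_3-(v_1,v_2)v_3-(v_3,v_2)v_1 .
$$
Thus $\NN(v):=\NN(v,v,v)=|v|^2v-2M(v)v$. The key estimate, proved in Section~\ref{tri}, is the following.

\begin{proposition}\label{trilinear}
The space $X$ embeds in $L^4(\R\times\T)$, and
\begin{equation}\label{key}
\|\NN(v_1,v_2,v_3)\|_{X_p^{s,0}}\lesssim\|v_1\|_X\|v_2\|_X\|v_3\|_X .
\end{equation}
\end{proposition}

Until the end of Section~\ref{global}, a \emph{solution} means a distributional solution which belongs to $X$ locally in time. Solutions of \eqref{NLSN} conserve $M$. This is clear for $N<\infty$. For $N=\infty$ we have $\frac d{dt}M(\Pi_Ku)=2\,\mathrm{Re}(i|u|^2u,\Pi_Ku)$, which tends to $0$ in $L^1_{\rm loc}$ as $K\to\infty$, because $\Pi_Ku\to u$ locally in $L^4_{t,x}$. The same computation applies to
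\begin{equation}\label{Wick}
\partial_tv=i|D_x|^\alpha v+i\Pi_N\NN(v),\qquad v(0)=\Pi_N\phi .
\end{equation}
Therefore \eqref{NLSN} and \eqref{Wick} are equivalent through the gauge transform
\begin{equation}\label{gauge}
u=e^{2itM(\Pi_N\phi)}v .
\end{equation}
The next statement contains Theorem~\ref{LWP}. In limits $N_k\to\infty$, the value $N_k=\infty$ is always allowed.

\begin{proposition}\label{loc}
There are $c,C_0>0$ such that the following holds for $R\ge1$, $\tau=cR^{-4p}\le1$ and $I=[-\tau,\tau]$.
\begin{enumerate}
\item If $\|\phi\|_\F\le R$ and $N\le\infty$, then \eqref{NLSN} has a solution $u\in X(I)$, and $\sup_I\|u(t)\|_\F\le C_0R$.
\item If $\|\phi_k\|_\F\le R$, $\phi_k\to\phi$ in $\F$ and $N_k\to\infty$, then the corresponding solutions converge in $C(I;\F)$ to the solution of \eqref{NLS} with data $\phi$.
\item Two solutions on an open interval which agree at one time coincide.
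\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{gauge} we may work with \eqref{Wick}. Let $\mathcal Iv=i\int_0^tS(t-t')\NN(v)\,dt'$. Since $\NN$ is local in time, Lemma~\ref{linear} and \eqref{key} give, for $I_\delta=[-\delta,\delta]$ and $\delta\le1$,
\begin{equation}\label{lip}
\|\mathcal Iv-\mathcal Iv'\|_{X(I_\delta)}\le C\delta^{\frac1{2p}}\big(\|v\|_{X(I_\delta)}+\|v'\|_{X(I_\delta)}\big)^2\|v-v'\|_{X(I_\delta)}.
\end{equation}
The projection $\Pi_N$ has norm one. So, for small $c$, the map $v\mapsto\Pi_N(S(t)\phi+\mathcal Iv)$ is a $\frac12$-contraction of the ball of radius $2CR$ in $X(I)$. This proves (1).

For (2), the fixed points satisfy
$$
v_k-v=\Pi_{N_k}\big(S(t)(\phi_k-\phi)+\mathcal Iv_k-\mathcal Iv\big)-(1-\Pi_{N_k})v .
$$
Hence $\|v_k-v\|_{X(I)}\le2C\|\phi_k-\phi\|_\F+2\|(1-\Pi_{N_k})v\|_{X(I)}$, which tends to $0$ since $p<\infty$.

For (3), the set of times where the solutions agree is closed. It is also open, by \eqref{lip} translated in time and with $\delta$ small.
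\end{proof}

Every $\phi\in\F$ thus has a maximal solution $\Phi(t)\phi$ of \eqref{NLS}, defined on an open interval $J(\phi)$.

\begin{corollary}\label{long}
Let $\phi\in\F$ and let $I$ be a compact interval containing $0$.
\begin{enumerate}
\item Suppose that $I\subset J(\phi)$, $\phi_k\to\phi$ in $\F$ and $N_k\to\infty$. Then the solutions of \eqref{NLSN} associated with $(\phi_k,N_k)$ exist on $I$ for large $k$, and converge to $\Phi(t)\phi$ in $C(I;\F)$.
\item If $\liminf_{N\to\infty}\sup_I\|\Phi_N(t)\phi\|_\F<\infty$, then $I\subset J(\phi)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take $R=1+\sup_I\|\Phi(t)\phi\|_\F$ and apply Proposition~\ref{loc} finitely many times, with steps of length at most $\tau/2$. For (2), let $R\ge1$ exceed the lower limit. By (1), $\|\Phi(t)\phi\|_\F\le R$ for all $t\in I\cap J(\phi)$. Then $J(\phi)$ contains $(t-\tau,t+\tau)$ for each such $t$, so it contains $I$.
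\end{proof}

\section{The trilinear estimate}\label{tri}

\subsection{A weighted counting lemma}
For $n\in\Z$ let
$$
\Gamma(n)=\{(n_1,n_2,n_3)\in\Z^3:\ n_1-n_2+n_3=n,\ n_1\ne n,\ n_3\ne n\},
$$
and put $W=\dfrac{\jb n}{\jb{n_1}\jb{n_2}\jb{n_3}}$.

\begin{lemma}\label{counting}
Let $\theta>\frac12$ and let $E$ be the subset of $\Gamma(n)$ where $|\Omega-\lambda|\le1$. Then $\sum_EW^\theta\lesssim1$, uniformly in $n\in\Z$ and $\lambda\in\R$.
\end{lemma}

\begin{proof}
Let $H\ge H'\ge L$ be the numbers $\jb{n_1},\jb{n_2},\jb{n_3}$ in decreasing order. Set $\nu=\jb n$ and $d=n_1-n_3$. Then
$$
W=\frac\nu{HH'L},\qquad \nu\le3H,\qquad H\le\nu+2H' .
$$

\noindent$\bullet$ \textbf{Step 1: Sums along lines.}
We claim that for every $g:\Z\to[0,\infty)$,
\begin{equation}\label{lines}
\sum_E\Big(\frac{|n_1-n|}Hg(n_1)+\frac{|n_3-n|}Hg(n_3)+\frac{\jb d}Hg(n_2)\Big)\lesssim\sum_{l\in\Z}g(l).
\end{equation}
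We use the following observation. If $f$ is a monotone sequence and $0\le\delta_l\lesssim\min(1,|f(l+1)-f(l)|)$, then the sum of $\delta_l$ over $\{l:|f(l)-\lambda|\le1\}$ is $O(1)$. Indeed these indices are consecutive, and the increments of $f$ between them add up to at most $2$.

Fix $n_1\neq n$. The step $(n_2,n_3)\to(n_2+1,n_3+1)$ changes $\Omega$ by $D\omega(n_3)-D\omega(n_2)$. Since $n_2-n_3=n_1-n$, \eqref{slope} shows that this increment has a fixed sign and is $\gtrsim|n_1-n|/H$ in size. So the sum of $|n_1-n|/H$ over the points of $E$ with this value of $n_1$ is $O(1)$. The second term in \eqref{lines} is symmetric.

Now fix $n_2$ and assume, by symmetry, that $d\ge0$. The step $(n_1,n_3)\to(n_1+1,n_3-1)$ increases $\Omega$ by $D\omega(n_1)-D\omega(n_3-1)\gtrsim\jb d/H$. So the sum of $\jb d/H$ over the points of $E$ with this value of $n_2$ is $O(1)$. This proves \eqref{lines}.

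\smallskip
\noindent$\bullet$ \textbf{Step 2: A pointwise bound.}
Take
$$
g(l)=\jb l^{-2\theta}+\jb{l-n}^{-2\theta}+\jb{2l-n}^{-2\theta},
$$
whose sum is bounded uniformly in $n$. It remains to check that $W^\theta$ is dominated by the summand in \eqref{lines}.

\emph{Case 1: $L\ge\nu/10$.} Then $H\lesssim H'$, so $W\lesssim H^{-2}$. Since $1\le|n_1-n|\lesssim H$ and $2\theta>1$,
$$
W^\theta\lesssim H^{-2\theta}\lesssim\frac{|n_1-n|}H\jb{n_1-n}^{-2\theta}.
$$

In the remaining cases $L<\nu/10$. Then $H\le\nu+2H'\le3\nu H'/L$, so that $W\le3(\nu/H)^2L^{-2}$ and
\begin{equation}\label{low}
W^\theta\lesssim\frac\nu H\,L^{-2\theta}.
\end{equation}

\emph{Case 2: $L=\jb{n_i}$ with $i=1$ or $3$.} Then $|n_i-n|\ge\nu-L\gtrsim\nu$, and \eqref{low} suffices.

\emph{Case 3: $L=\jb{n_2}$ and $|d|\ge\nu/2$.} Again \eqref{low} suffices.

\emph{Case 4: $L=\jb{n_2}$ and $|d|<\nu/2$.} We have $2n_1=n+n_2+d$ and $2n_3=n+n_2-d$, where $|n_2|+|d|<\frac35\nu$ and $|n|>\frac9{10}\nu$. Hence $H$, $H'$ and $|n_1-n|$ are all comparable to $\nu$, and $W\lesssim(HL)^{-1}$. Put $K=\jb{2n_1-n}$, so that $K\le\jb d+L\lesssim H$. If $\jb d\le L$, then $K^2\lesssim HL$ and $W^\theta\lesssim K^{-2\theta}$. If $\jb d>L$, then $K\le2\jb d$, and the arithmetic-geometric mean inequality gives
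$$
(HL)^{-\theta}\le\frac{\jb d}HL^{-2\theta}+\frac{H^{1-2\theta}}{\jb d}\lesssim\frac{\jb d}Hg(n_2)+K^{-2\theta}.
$$
Finally, $K^{-2\theta}\lesssim\frac{|n_1-n|}Hg(n_1)$ because $|n_1-n|\sim H$. This completes the proof of Lemma~\ref{counting}.
\end{proof}

\subsection{Proof of Proposition \ref{trilinear}}
Assume first that the $v_j$ are finite sums of terms $f(t)e^{inx}$ with $f\in\mathcal S(\R)$. Let $F=\NN(v_1,v_2,v_3)$. Its $n$-th Fourier coefficient is the sum of $(v_1)_{n_1}\ov{(v_2)_{n_2}}(v_3)_{n_3}$ over $\Gamma(n)$, minus the same term at $(n,n,n)$. With $\Gamma^*(n)=\Gamma(n)\cup\{(n,n,n)\}$, we get
\begin{equation}\label{fourier}
|\wt F(\lambda,n)|\lesssim\sum_{\Gamma^*(n)}\ \int_{\lambda_1-\lambda_2+\lambda_3=\lambda-\Omega}\ \prod_{j=1}^3|\wt v_j(\lambda_j,n_j)|\,d\lambda_1d\lambda_2 .
\end{equation}
Put $f_j=\jb n^s\jb\lambda^b|\wt v_j|$. H\"older's inequality and \eqref{conv}, used twice, give
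$$
\jb n^s|\wt F(\lambda,n)|\lesssim\Big(\sum_{\Gamma^*(n)}\frac{W^{sp'}}{\jb{\lambda-\Omega}^{bp'}}\Big)^{\frac1{p'}}\Big(\sum_{\Gamma^*(n)}\int\prod_{j=1}^3f_j(\lambda_j,n_j)^p\,d\lambda_1d\lambda_2\Big)^{\frac1p}.
$$
Since $sp'>\frac12$ and $bp'>1$, the first factor is bounded: split the values of $\Omega$ into unit intervals and apply Lemma~\ref{counting}. The point $(n,n,n)$ contributes at most $1$. By Fubini's theorem, the $L^p(\R\times\Z)$ norm of the second factor is at most $\prod_j\|f_j\|_{L^p}$. This is \eqref{key}.

Next, $\jb n^{-2s}\jb\lambda^{-b}\in L^q(\R\times\Z)$ for $\frac1q=1-\frac2p$, so $X\subset X_{p'}^{-s,0}$. By Parseval's identity and \eqref{key},
$$
\frac1{2\pi}\|v\|_{L^4_{t,x}}^4=\int(\NN(v),v)\,dt+2\int M(v)^2dt
\lesssim\|\NN(v)\|_{X_p^{s,0}}\|v\|_{X_{p'}^{-s,0}}+\|v\|_{L_t^\infty L_x^2}^2\|v\|_{L^2_{t,x}}^2,
$$
and the right side is $O(\|v\|_X^4)$. Both assertions extend to all of $X$ by density, since convergence in $L^4_{t,x}\cap L_t^\infty L_x^2$ implies the convergence of $\NN$ in the sense of distributions. \qed

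\section{Global well-posedness and flow property}\label{global}

From now on $p>\frac4{\alpha-1}$ is an integer and $s=\frac\alpha2-\frac2p>\frac12$. By Lemma~\ref{gauss}, $\F$ has full measure. By H\"older's inequality,
\begin{equation}\label{embed}
\F\subset H^\sigma\quad\text{for }\sigma<\frac{\alpha-1}2-\frac1p .
\end{equation}
Let $d\rho_N=e^{-V(\Pi_N\phi)}d\mu$. Then $\rho_N\le\mu$. Also $\rho_N\to\rho$ in total variation, since $\Pi_N\phi\to\phi$ in $L^4$ almost surely. Liouville's theorem and the conservation of mass and energy for the ODE \eqref{NLSN} give
\begin{equation}\label{invN}
\int f(\Phi_N(t)\phi)\,d\rho_N=\int f(\Pi_N\phi)\,d\rho_N
\end{equation}
for every bounded Borel function $f$.

\subsection{Construction of the global flow}
For $T\ge1$ set
$$
G_T^N(\phi)=\sup_{|t|\le T}\|\Phi_N(t)\phi\|_\F,\qquad G_T(\phi)=\sup_{|t|\le T}\|\Phi(t)\phi\|_\F,
$$
with $G_T(\phi)=\infty$ if $[-T,T]\not\subset J(\phi)$. Corollary~\ref{long} shows that $G_T^N\to G_T$ pointwise in $[0,\infty]$. In particular $G_T$ is Borel.

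Let $R\ge1$ and $\tau=cR^{-4p}$. If $\|\Phi_N(k\tau)\phi\|_\F\le R$ for all integers $|k|\le T/\tau$, then $G^N_T(\phi)\le C_0R$ by Proposition~\ref{loc}. Hence \eqref{invN} and Lemma~\ref{gauss} yield
$$
\rho_N(G_T^N>C_0R)\le\frac{3T}\tau\,\mu(\|\phi\|_\F>R)\le CTe^{-c'R^2}.
$$
By Fatou's lemma the same bound holds for $\rho(G_T>C_0R)$. Take $T=2^k$ and $R=A\sqrt k$ with $A$ large, and apply the Borel--Cantelli lemma. It follows that almost every $\phi$ satisfies
\begin{equation}\label{growth}
J(\phi)=\R,\qquad\sup_{t\in\R}\frac{\|\Phi(t)\phi\|_\F}{\sqrt{\log(2+|t|)}}<\infty .
\end{equation}

\subsection{Measure invariance}
Let $f$ be bounded and continuous on $\F$. By Corollary~\ref{long}, $\Phi_N(t)\phi\to\Phi(t)\phi$ almost surely. Dominated convergence in \eqref{invN} gives $\int f(\Phi(t)\phi)\,d\rho=\int f\,d\rho$. So $\Phi(t)$ preserves $\rho$.

The map $(t,\phi)\mapsto\Phi(t)\phi$ is continuous on its domain. Fubini's theorem and Lemma~\ref{gauss} therefore give
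$$
\int\!\!\int_{-T}^T\|\Phi(t)\phi\|_{L^\infty}^4\,dt\,d\rho=2T\int\|\phi\|_{L^\infty}^4d\rho<\infty .
$$
Let $\Sigma_p$ be the set of $\phi\in\F$ which satisfy \eqref{growth} and whose solution lies in $L^4_{\rm loc}(\R;L^\infty)$. This is a Borel set of full measure. Its definition is insensitive to a translation of time. By uniqueness, $(\Phi(t))_{t\in\R}$ is thus a group of Borel bijections of $\Sigma_p$.

The flows built with two values of $p$ agree on the common data, since both are the limit in $L^2$ of $\Phi_N(t)\phi$. Hence
$$
\Sigma=\bigcap_{p>4/(\alpha-1)}\Sigma_p
$$
is invariant and has full measure. This proves (ii), while (iii) follows from \eqref{embed} and \eqref{growth} with $p$ large.

\subsection{Almost sure convergence of smooth solutions}
A smooth solution of \eqref{NLS} belongs to $X$ locally in time. So the one with data $\Pi_N\phi$ is $\Phi(t)\Pi_N\phi$. For $\phi\in\Sigma$ we have $\Pi_N\phi\to\phi$ in $\F$ and $J(\phi)=\R$. Both assertions in (i) now follow from Corollary~\ref{long}(1) and \eqref{embed}.

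\section{Regularity of the nonlinear part and uniqueness}\label{smooth}

\subsection{Smoothing}
We keep $s=\frac\alpha2-\frac2p\in(\frac12,1)$ and $b=1-\frac1{2p}$.

\begin{proposition}\label{gain}
Let $r<\alpha-1$. If $p$ is large enough, there is $c\in(0,\frac12)$ such that $\|\NN(v)\|_{X^{r,-c}}\lesssim\|v\|_X^3$.
\end{proposition}

\begin{proof}
Let $\|v\|_X=1$ and $F=\NN(v)$. By \eqref{key}, $\|\wt F(\cdot,n)\|_{L^p}\lesssim\jb n^{-s}$. We will interpolate this with
\begin{equation}\label{L1}
\int\jb\lambda^{-b}|\wt F(\lambda,n)|\,d\lambda\lesssim\jb n^{-s-(b\alpha-1)}.
\end{equation}
By H\"older's inequality and \eqref{conv}, $\int\jb{x\pm\lambda}^{-b}|\wt v(\lambda,l)|\,d\lambda\lesssim\jb l^{-s}\jb x^{-b}$. Using this three times in \eqref{fourier}, we bound the left side of \eqref{L1} by a constant times
$$
\jb n^{-3s}+\sum_{j,k\ne0}\jb{n+j}^{-s}\jb{n+j+k}^{-s}\jb{n+k}^{-s}\jb\Omega^{-b}.
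$$
The first term is acceptable because $2s>1>b\alpha-1$. In the sum we may assume that $|j|\ge|k|$. Then \eqref{res} gives $|\Omega|\gtrsim\jb n^{\alpha-1}|k|\min(1,|j|/\jb n)$. For fixed $k$,
$$
\sum_{|j|\ge|k|}\jb{n+j}^{-s}\jb{n+j+k}^{-s}\max\Big(1,\frac{\jb n}{|j|}\Big)^b\lesssim1 .
$$
Indeed, the terms with $|j|>\jb n/4$ are summed by Cauchy--Schwarz, and the others contribute $O(\jb n^{1-2s})$. What remains is $\jb n^{-b(\alpha-1)}\sum_{k\neq0}|k|^{-b}\jb{n+k}^{-s}$, and \eqref{L1} follows from \eqref{sum}.

Let $\gamma=\frac{p-2}{p-1}$, so that $\gamma+p(1-\gamma)=2$, and let $c=b\gamma/2<\frac12$. By H\"older's inequality,
$$
\int\jb\lambda^{-2c}|\wt F|^2d\lambda\le\Big(\int\jb\lambda^{-b}|\wt F|\,d\lambda\Big)^\gamma\Big(\int|\wt F|^pd\lambda\Big)^{1-\gamma}\lesssim\jb n^{-2s-\gamma(b\alpha-1)}.
$$
This is summable against $\jb n^{2r}$ if $2r<2s-1+\gamma(b\alpha-1)$. The right side tends to $2(\alpha-1)$ as $p\to\infty$.
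\end{proof}

For $\phi\in\Sigma$, the function $v=e^{-\frac{it}\pi\|\phi\|_{L^2}^2}\Phi(t)\phi$ solves \eqref{Wick} with $N=\infty$, and lies in $X([-T,T])$ for every $T$ and every admissible $p$. Proposition~\ref{gain} and Lemma~\ref{linear} (with exponent $2$) give $v-S(t)\phi\in X_T^{r,1-c}$. This proves (iv).

\subsection{Uniqueness}
We need a version of the bilinear Strichartz estimate of \cite{DET,Cho,ST1}.

\begin{lemma}\label{bilinear}
If $r>\frac12-\frac\alpha4$ and $\beta>\frac12$, then $\|fg\|_{L^2_{t,x}}\lesssim\|f\|_{X^{r,\beta}}\|g\|_{X^{0,1/3}}$.
\end{lemma}

\begin{proof}
Let $\psi(l)=\omega(l)+\omega(n-l)$. By Plancherel, Cauchy--Schwarz and \eqref{conv}, it suffices to bound
\begin{equation}\label{bisum}
\sum_{l\in\Z}\jb l^{-2r}\jb{\lambda-\psi(l)}^{-2/3}
\end{equation}
uniformly in $n$ and $\lambda$. For $\jb l\le N$, the second differences of $\psi$ are $\gtrsim N^{\alpha-2}$ by \eqref{convex}. So the points where $|\psi(l)-\lambda|\le L$ form at most two runs on which $\psi$ is monotone. Along a run of $K+1$ points, $\psi$ varies by $\gtrsim K(K-1)N^{\alpha-2}$. For $L\ge1$ there are therefore $O(L^{1/2}N^{1-\alpha/2})$ such points. Thus \eqref{bisum} is bounded by a constant times the sum of $N^{1-\frac\alpha2-2r}L^{-1/6}$ over dyadic $N,L\ge1$, which is finite.
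\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(v)}]
Let $u=\Phi(t)\phi$, let $u'$ be the other solution, and set $w=u'-u$. After decreasing $\beta$, we may assume that $\beta<\frac23$ and, by (iv), that $u$ also satisfies \eqref{class}. Then $w\in X_T^{r,\beta}$, so $w\in L^4_{t,x}$ by Lemma~\ref{bilinear}. We have $\partial_tw=i|D_x|^\alpha w+F$ with
$$
|F|\lesssim(|u|^2+|w|^2)|w| .
$$
Suppose that $w(t_0)=0$, and let $I=[t_0-\delta,t_0+\delta]\subset[-T,T]$ with $\delta\le1$. For any test function $g$, Lemma~\ref{bilinear} gives
\begin{align*}
\int_I\int_\T|Fg|&\lesssim\|u\|_{L^4_IL_x^\infty}^2\|w\|_{L_I^\infty L_x^2}\|g\|_{L^2_{t,x}}+\|w^2\|_{L^2(I\times\T)}\|wg\|_{L^2(I\times\T)}\\
&\lesssim A\,\|w\|_{X^{0,\beta}(I)}\|g\|_{X^{0,1/3}},
\end{align*}
where $A=\|u\|_{L^4([-T,T];L^\infty)}^2+\|w\|_{X_T^{r,\beta}}^2<\infty$. By duality and Lemma~\ref{linear},
$$
\|w\|_{X^{0,\beta}(I)}\lesssim\delta^{\frac23-\beta}\|\mathbf 1_IF\|_{X^{0,-1/3}}\lesssim\delta^{\frac23-\beta}A\,\|w\|_{X^{0,\beta}(I)} .
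$$
Hence $w=0$ on $I$ when $\delta$ is small. The zero set of $t\mapsto w(t)$ is thus open and closed in $(-T,T)$, and it contains $0$. So $w=0$, and the proof of Theorem~\ref{main} is complete.
\end{proof}

\begin{remark}\label{large}
{\rm The only lower bound on the dispersion that we used is \eqref{convex}. For $\alpha>2$ it holds with $\jb l^{\alpha-2}$ replaced by $1$. Sections~\ref{local}--\ref{global} need only the weaker bound $\jb l^{-1}$, so Theorem~\ref{LWP} and parts (i)--(iii) of Theorem~\ref{main} hold unchanged. Section~\ref{smooth} applies with the exponents of the case $\alpha=2$, and gives (iv) and (v) for $0<r<1$.}
\end{remark}

\end{document}
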